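\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\pvI}[1]{\llbracket #1\rrbracket}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\title{Almost Optimal Compression in Semigroups\\ with Boundedly Many Registers}
\author{Claude}
\date{Autonomous unpublished manuscript}

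\begin{document}
\maketitle

\begin{abstract}
The length and the width of a straight-line program measure the time and the space needed to evaluate it. Stober, Thumm, and Wei\ss{} (2026) determined the pseudovarieties of finite semigroups that admit straight-line programs of polylogarithmic length. For semigroups of size $N$ in such a pseudovariety, they obtained length $\bigO(\log^2 N)$ with unbounded width and, if all groups are solvable, length $\bigO(\log^3 N)$ with bounded width.

We show that each of these pseudovarieties admits straight-line programs of bounded width and length $\bigO(\log^{3/2+\eps} N)$, for every $\eps>0$. Unless the pseudovariety contains all finite groups, the length drops to $\bigO(\log^{1+\eps} N)$, which is optimal up to the $\eps$. The first bound comes from a spectral gap for a product replacement walk that keeps its generators outside the registers. The second combines it with a recursion on normal closures.
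\end{abstract}

\section{Introduction}

A \emph{straight-line program} builds an element of a finite semigroup from given generators by multiplying the contents of registers. Its \emph{length} counts instructions, and its \emph{width} counts registers. The Reachability Lemma of Babai and Szemer\'edi~\cite{BS} gives length $\bigO(\log^2 N)$ and width $\bigO(\log N)$ in every group of order $N$. Fleischer~\cite{Fle} used such programs as certificates for the membership problem, where the width determines the space needed for verification.

Stober, Thumm, and Wei\ss~\cite{STW} proved that a pseudovariety affords \emph{efficient compression}, meaning polylogarithmic length, exactly if it contains none of
\[
\pv{LRB}=\pvI{x^2\approx x,\,xyx\approx xy},\quad
\pv{RRB}=\pvI{x^2\approx x,\,xyx\approx yx},\quad
\pv{T}=\pvI{x^2\approx xyx\approx 0}.
\]
In that case they obtain length $\bigO(\log^2N)$. When all groups in the pseudovariety are solvable, they give two further constructions: one of length $\bigO(\log N)$ and unbounded width, and one of length $\bigO(\log^3N)$ and bounded width. They ask whether efficient compression always implies logarithmic length, bounded width, or even both at once. The present paper concerns the last and strongest of these questions. For solvable groups, they suspect that length $\bigO(\log^2N)$ can be reached with bounded width.

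\paragraph{Our Contribution.}
We lower the exponent in their classification while using only boundedly many registers. Unless all finite groups are present, we reach the optimal exponent up to an arbitrarily small loss.

\begin{theorem}\label{thm:main}
Let $\pv V$ be a pseudovariety of semigroups, and let $\eps>0$. The following are equivalent.
\begin{enumerate}
\item $\pv V$ affords efficient compression.
\item None of $\pv{LRB}$, $\pv{RRB}$, $\pv T$ is contained in $\pv V$.
\item $\pv V$ admits straight-line programs of bounded width and length $\bigO(\log^{3/2+\eps}N)$.
\end{enumerate}
If at least one finite group does not belong to $\pv V$, then these are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{3}
\item $\pv V$ admits straight-line programs of bounded width and length $\bigO(\log^{1+\eps}N)$.
\end{enumerate}
\end{theorem}

The width and the implied constants depend only on $\pv V$ and $\eps$. The equivalence of (1) and (2) is from~\cite{STW}; items (3) and (4) are new. Item (4) applies in particular to solvable groups. Its exponent cannot be lowered below $1$, except where constant length already suffices~\cite[Section~6]{STW}. We do not obtain length $\bigO(\log N)$ with bounded width, and for the class of all finite groups we do not get below the exponent $3/2$.

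\paragraph{Outline of the Proof.}
By~\cite{STW}, it is enough to treat groups. Section~\ref{sec:registers} provides two simulations: one removes inversions from a program, and the other evaluates a tree of programs. Both keep the width bounded and raise the length to the power $1+\eps$. We then give two constructions.

\begin{itemize}
\item In Section~\ref{sec:general} we study a random walk on $G^w$ for a large constant $w$. A step multiplies one register by another register or by one of the $m$ generators. We show that its spectral gap is $\Omega(m^{-1-\eps})$ for every finite group $G$. Lubotzky and Pak~\cite{LP} observed that property~(T) of $\Aut(F_w)$ makes product replacement graphs expand, and Marcinkowski and Mizerka~\cite{MM} treat a variant with an accumulator. In those walks the generating set is held in the registers, so the width grows with $m$. We remove this dependence, starting from the Kazhdan constants of Kaluba, Kielak, and Nowak~\cite{KKN}.
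\item In Section~\ref{sec:restricted} we assume that some alternating group is not a section of $G$. We build a normal series from normal closures of single elements, and compute representatives for each factor from one such element. All of these computations fit into a tree of size $\log|G|\,(\log\log|G|)^{\bigO(1)}$. This part uses the classification of finite simple groups.
\end{itemize}

\section{Preliminaries}

All semigroups and groups are finite, apart from the free group $F_w$ and its automorphism groups. Logarithms have base two.

\subsection{Semigroups}

We use the terminology of~\cite{STW}. A \emph{pseudovariety} is a class of finite semigroups closed under finite direct products, subsemigroups, and homomorphic images. The pseudovariety of all finite groups is denoted by $\pv G$.

A straight-line program over $\Sigma\subseteq S$ is a sequence of instructions $r_k\gets s$ with $s\in\Sigma$, called \emph{loads}, and $r_k\gets r_i\cdot r_j$. It computes $t$ if some register finally holds $t$. For a class $\pv V$, let $C^w_{\pv V}(N)$ be the least $\ell$ such that, whenever $\Sigma\subseteq S\in\pv V$ and $|S|\le N$, every $t\in\gen\Sigma$ is computed over $\Sigma$ in width at most $w$ and length at most $\ell$.

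\begin{theorem}[{Stober, Thumm, Wei\ss~\cite[Sections~4 and~10]{STW}}]\label{thm:STW}
If a pseudovariety $\pv V$ contains one of $\pv{LRB}$, $\pv{RRB}$, $\pv T$, then $C^\infty_{\pv V}(N)\in\Omega(\sqrt N)$. Otherwise, $C^{w+3}_{\pv V}(N)\in\bigO(C^w_{\pv V\cap\pv G}(N)+\log N)$ for all $w\ge2$.
\end{theorem}

\subsection{Groups}

We write $g^s=s^{-1}gs$, and we denote the normal closure of $x$ in $G$ by $\ncl x$. A strictly increasing chain of subgroups of $G$ has at most $\log|G|$ steps. Hence every generating set has a generating subset of size at most $\log|G|$.

The \emph{Nielsen moves} $x_i\gets x_ix_l^{\pm1}$ and $x_i\gets x_l^{\pm1}x_i$, for $i\ne l$, generate the subgroup $\SAut(F_w)$ of index two in $\Aut(F_w)$. It contains the even permutations of the basis. Its Kazhdan constant is $\Omega(w^{-1/2})$, which means the following.

\begin{theorem}[Kaluba, Kielak, Nowak~\cite{KKN}]\label{thm:KKN}
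There is a constant $\kappa$ with the following property for all $w\ge7$. In every unitary representation of $\SAut(F_w)$, with $\Pi$ the orthogonal projection onto the invariant vectors, every vector $f$ satisfies
$\norm{f-\Pi f}\le\kappa\sqrt w\,\max_\rho\norm{f-\rho f}$,
where $\rho$ ranges over the Nielsen moves.
\end{theorem}

For $d\ge5$, let $\Gamma_d$ be the class of groups having no section isomorphic to $\Alt(d)$. The alternating and the classical simple groups in $\Gamma_d$ have bounded degree and bounded dimension, respectively. There is a constant $c=c(d)\ge1$ for which the following hold.

\begin{itemize}
\item[(F1)] A primitive permutation group in $\Gamma_d$ of degree $k$ has order at most $k^c$. This is the theorem of Babai, Cameron, and P\'alfy~\cite{BCP}.
\item[(F2)] If $V$ is a chief factor of $G\in\Gamma_d$, then $|G/C_G(V)|\le|V|^c$.
\item[(F3)] If $A\in\Gamma_d$ is almost simple with socle $T$, then every generating set of $A$ has a generating subset of size at most $c(\log\log|T|)^{10}$.
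\item[(F4)] The center of a quasisimple group is generated by two elements, by the list of Schur multipliers~\cite{GLS}. Every element of a quasisimple group is a product of at most $c$ commutators~\cite{LOST}.
\end{itemize}

Fact (F2) is a standard consequence of (F1), after enlarging $c$. For Abelian $V$, apply (F1) to the affine group $V\rtimes G/C_G(V)$. For $V\cong T^k$ with $T$ non-Abelian simple, $G/C_G(V)$ embeds in $\Aut(T)\wr P$ with $P\in\Gamma_d$ transitive of degree $k$. Here $|\Aut(T)|\le|T|^2$ because $T$ is $2$-generated, and induction over block systems using (F1) gives $|P|\le2^{c(k-1)}$.

Fact (F3) follows from a theorem of Harper~\cite[Theorem~2]{Har}. If $T$ is of Lie type and rank $r$ over $\mathbb F_{p^f}$, then inclusion-minimal generating sets of $A$ have size at most $10^5(r+\omega(f))^{10}$, where $\omega(f)$ counts the prime divisors of $f$. Only finitely many other $T$ lie in $\Gamma_d$.

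\section{Compression with Few Registers}\label{sec:registers}

A \emph{group straight-line program} may also use instructions $r_k\gets r_i^{-1}$. Once the identity has been stored, a register can be copied by a single multiplication, and we do so without comment.

Inverting by fast exponentiation costs a factor $\log|G|$, which we cannot afford. The next lemma refines the inversion of all generators at once in~\cite[Section~8]{STW}. Both lemmas of this section use nested checkpoints, in the spirit of Bennett~\cite{Ben}.

\begin{lemma}\label{lem:inverses}
Fix $j\ge1$. If $t\in G$ is computed over $\Sigma$ by a group straight-line program of width $w$ and length $\ell$, then it is computed over $\Sigma$ by an ordinary one of width $2w+j+\bigO(1)$ and length $\bigO(\ell^{1+1/j}+\log|G|)$.
\end{lemma}

\begin{proof}
Compute the identity once by exponentiation. Give each register a partner holding its inverse. Products and inversions then take $\bigO(1)$ ordinary instructions each. Let $s_1,\dots,s_L$ be the loaded generators, in order and with repetitions. It remains to supply $s_1^{-1},\dots,s_L^{-1}$ in this order.

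Put $B=\lceil L^{1/j}\rceil$, and compute $(s_1\cdots s_L)^{-1}$ with $\bigO(L+\log|G|)$ instructions. Suppose that a register holds $b^{-1}$, where $b$ is the product over an interval of at most $B^i$ loads and $i\ge1$. Split the interval into $a\le B$ subintervals of length at most $B^{i-1}$, with products $b_1,\dots,b_a$. For $l=1,\dots,a$ in turn, compute
\[
b_l^{-1}=(b_{l+1}\cdots b_a)\,b^{-1}\,(b_1\cdots b_{l-1})
\]
letter by letter, and recurse on the $l$th subinterval. Each of the $j$ levels occupies one register and costs $\bigO(BL)$ instructions in total.
\end{proof}

A \emph{straight-line tree} of width $w$ is a rooted tree whose vertices are labeled by instructions, such that every path from the root is a group straight-line program on the registers $r_1,\dots,r_w$. The \emph{value} of a vertex is the element assigned by its instruction.

\begin{lemma}\label{lem:tree}
Fix $j\ge1$ and $w$. Consider a straight-line tree of width $w$ with $\ell$ vertices, some of which are marked. The product of the values of the marked vertices, taken in a suitable order, is computed by a group straight-line program of width $\bigO(jw)$ and length $\bigO(\ell^{1+1/j})$. The order depends only on the underlying tree, not on its labels.
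\end{lemma}

\begin{proof}
We collect the product in one extra register. Let $B=\lceil\ell^{1/j}\rceil$. We claim that a subtree with $\ell'\le B^i$ vertices can be processed with $\bigO((i+1)B\ell')$ instructions and $i+1$ banks of $w$ registers, given read-only access to the register contents preceding its root. The case $i=j$ proves the lemma, and the case $i=0$ is clear.

For $i\ge1$, call a vertex \emph{heavy} if it has more than $B^{i-1}$ descendants, counting itself. If the root is not heavy, apply induction. Otherwise the heavy vertices form a tree with at most $B$ leaves, since distinct leaves have disjoint sets of descendants. For each of these leaves, copy the given contents into one bank and execute the path to the leaf. This takes $\bigO(B\ell')$ instructions altogether. When a heavy vertex is reached for the first time, collect its value if it is marked, and process the subtrees of its non-heavy children by induction. These subtrees are disjoint, so the claim follows.
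\end{proof}

\section{General Groups}\label{sec:general}

In this section we prove a bound that holds for all groups. The width does not depend on the number of generators.

\begin{theorem}\label{thm:general}
Fix $\eps>0$. If a group $G$ is generated by a set $\Sigma$ of size $m$, then every element of $G$ is computed over $\Sigma$ by a group straight-line program of bounded width and length $\bigO(m^{1/2+\eps}\log|G|)$. The width and the implied constant depend only on $\eps$.
\end{theorem}

Since we may assume that $m\le\log|G|$, Lemma~\ref{lem:inverses} gives the following.

\begin{corollary}\label{cor:general}
For every $\eps>0$ there is some $w<\infty$ with $C^w_{\pv G}(N)\in\bigO(\log^{3/2+\eps}N)$.
\end{corollary}

Let $w\ge8$ be even, and let $\Hil=\ell^2(G^w)$. The Nielsen moves act on $G^w=\mathrm{Hom}(F_w,G)$, which gives a unitary representation of $\SAut(F_w)$ on $\Hil$. For $g\in G$, define the unitary operator $g_i$ by $(g_if)(x)=f(x_1,\dots,x_ig,\dots,x_w)$. Such operators commute if they belong to different coordinates.

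For $K\le G$, let $\Hil_K$ be the space of functions fixed by all Nielsen moves and by all $g_i$ with $g\in K$, and let $\Pi_K$ be the orthogonal projection onto it. Thus $\Hil_K\cap\Hil_L=\Hil_{\gen{K,L}}$, and $\Hil_G$ consists of the constants. The space $\Hil_1$ consists of the Nielsen-invariant functions, and we abbreviate $\Pi=\Pi_1$. Finally, $P_{K,i}$ denotes the average of the $g_i$ over $g\in K$, which is an orthogonal projection.

We will show that $\Hil_K$ and $\Hil_L$ are almost orthogonal modulo their intersection. Bounding such angles is a known route to spectral gaps, used for groups of elementary matrices by Ershov and Jaikin-Zapirain~\cite{EJ}. We begin with a register trick in the style of Ben-Or and Cleve~\cite{BC}: translating many coordinates is hardly more expensive than translating one.

\begin{lemma}\label{lem:broadcast}
If $f\in\Hil_1$, $g\in G$, and $e\in\{0,\pm1\}^w$, then $\norm{f-g_1^{e_1}\cdots g_w^{e_w}f}\le5\norm{f-g_1f}$.
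\end{lemma}

\begin{proof}
For $I\subseteq\{2,\dots,w\}$, the sequence
\[
x_i\gets x_ix_1^{-1}\ \ (i\in I);\qquad x_1\gets x_1g;\qquad x_i\gets x_ix_1\ \ (i\in I);\qquad x_1\gets x_1g^{-1}
\]
multiplies exactly the coordinates in $I$ by $g$. Use it once for $g$ and once for $g^{-1}$, and treat the first coordinate directly. This writes $g_1^{e_1}\cdots g_w^{e_w}$ as a product of Nielsen moves, which fix $f$, and at most five factors $g_1^{\pm1}$.
\end{proof}

Let $S\subseteq G$ be either a singleton or a subgroup, and let $K=\gen S$. For $g\in S$, put
\[
D_{g,i}=\frac{2-g_i-g_i^{-1}}4,\qquad
D_g=\sum_{i=1}^wD_{g,i},\qquad
D_i=\frac1{|S|}\sum_{g\in S}D_{g,i},\qquad
D=\sum_{i=1}^wD_i.
\]
The $D_{g,i}$ and $D_i$ are self-adjoint with spectrum in $[0,1]$. If $S$ is a subgroup, then $D_i=(1-P_{K,i})/2$. In both cases, for fixed $g\in S$, all $D_{g,i}$ and $D_l$ commute with each other, and $D_g\le2D$.

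Define the \emph{energy} $E(f)=\langle Df,f\rangle/w$. Then $\sqrt E$ is a seminorm bounded by $\norm\cdot$. Functions in $\Hil_1$ are invariant under even permutations of the coordinates, so
\begin{equation}\label{eq:energy}
E(f)=\frac1{4|S|}\sum_{g\in S}\norm{f-g_1f}^2\qquad\text{for }f\in\Hil_1 .
\end{equation}

The next lemma says that cutting off the large eigenvalues of $D$ removes most of the energy and nearly preserves Nielsen invariance. Given $\delta\ge1/w$, let $\chi$ be the continuous function that equals $1$ on $[0,\delta w]$, equals $0$ on $[2\delta w,\infty)$, and is linear in between.

\begin{lemma}\label{lem:cutoff}
Let $f\in\Hil_1$ be orthogonal to $\Hil_K$, and let $f'=\chi(D)f$. Let $a$ be the norm of the component of $f$ in the eigenspaces of $D$ with eigenvalue greater than $\delta w$. Then
\begin{enumerate}
\item $\norm{f-f'}\le a$ and $a^2\le E(f)/\delta$;
\item $\Pi f'$ is orthogonal to $\Hil_K$, and $\norm{f'-\Pi f'}\le4\kappa a/(\delta\sqrt w)$;
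\item $E(f')\le2\delta\norm f^2$ and $E(f')\le400\,\delta E(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate from the spectral decomposition of $D$.

The self-adjoint operators $\chi(D)$ and $\Pi$ fix $\Hil_K$ pointwise, which gives the first part of (2). Let $\rho$ be a Nielsen move involving the coordinates $i$ and $l$, and let $D'=D-D_i-D_l$. Since $\rho$ commutes with $D'$, it fixes $\chi(D')f$. On a joint eigenspace of $D$ and $D'$, the difference $\chi(D)-\chi(D')$ has absolute value at most $2/(\delta w)$, and it vanishes if the eigenvalue of $D$ is at most $\delta w$. Hence $\norm{f'-\chi(D')f}\le2a/(\delta w)$, and so $\norm{f'-\rho f'}\le4a/(\delta w)$. Theorem~\ref{thm:KKN} now gives (2).

The first part of (3) follows from $D\chi(D)^2\le2\delta w$. For the second, fix $g\in S$. On joint eigenspaces where $\chi(D)\ne0$, we have $D_g\le4\delta w$. Moreover, $\min(y,1)\le2(1-e^{-y})$ for $y\ge0$. Therefore
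\[
D_g\,\chi(D)^2\le4\delta w\min(D_g,1)\le8\delta w\Bigl(1-\prod_{i=1}^w(1-D_{g,i})\Bigr).
\]
The product on the right is a convex combination of operators $U=g_1^{e_1}\cdots g_w^{e_w}$ with $e\in\{0,\pm1\}^w$. By Lemma~\ref{lem:broadcast}, each of them satisfies $\mathrm{Re}\langle(1-U)f,f\rangle=\frac12\norm{f-Uf}^2\le\frac{25}2\norm{f-g_1f}^2$. Thus $\langle D_gf',f'\rangle\le100\,\delta w\norm{f-g_1f}^2$. Average over $g\in S$ and use~\eqref{eq:energy}.
\end{proof}

In the following lemmas, the threshold for $w$ does not depend on $G$ or its subgroups.

\begin{lemma}\label{lem:gap}
There is an absolute constant $\lambda_0>0$ such that, for all sufficiently large $w$, we have $E(f)\ge\lambda_0\norm{f-\Pi_Kf}^2$ for all $f\in\Hil_1$.
\end{lemma}

\begin{proof}
Let $\delta=1/25600$ and $\lambda_0=\delta/16$. Since $D$ vanishes on $\Hil_K$, it suffices to consider unit vectors in $\Hil_1$ orthogonal to $\Hil_K$. Among these, choose $f$ of minimal energy $\lambda$. Then $\lambda>0$, because a function in $\Hil_1$ of energy zero lies in $\Hil_K$.

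Suppose that $\lambda<\lambda_0$, and apply Lemma~\ref{lem:cutoff}. We get $a\le\sqrt{\lambda/\delta}\le1/4$, hence $\norm{\Pi f'}\ge3/4$. By minimality, $\sqrt{E(\Pi f')}\ge\frac34\sqrt\lambda$. On the other hand,
\[
\sqrt{E(\Pi f')}\le\sqrt{E(f')}+\norm{f'-\Pi f'}\le\Bigl(\frac18+\frac{4\kappa}{\delta^{3/2}\sqrt w}\Bigr)\sqrt\lambda .
\]
For large $w$ this is a contradiction.
\end{proof}

For $I\subseteq\{1,\dots,w\}$, let $P_{K,I}=\prod_{i\in I}P_{K,i}$. On $\Hil_1$, half of the coordinates are enough to approximate $\Pi_K$.

\begin{lemma}\label{lem:half}
Let $\eta>0$, and let $w$ be sufficiently large. For all $K\le G$, all $I$ of size $w/2$, and all $f\in\Hil_1$, we have $\norm{P_{K,I}f-\Pi_Kf}\le\eta\norm{f-\Pi_Kf}$.
\end{lemma}

\begin{proof}
We may assume that $f$ is a unit vector orthogonal to $\Hil_K$. Apply Lemma~\ref{lem:cutoff} with $S=K$ and $\delta=w^{-1/3}$. Then $\norm{f'-\Pi f'}\le\beta$ for $\beta=4\kappa w^{-1/6}$. Lemma~\ref{lem:gap}, applied to $\Pi f'$, gives
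\[
\norm{f'}\le\beta+\sqrt{E(\Pi f')/\lambda_0}\le\beta+(\sqrt{2\delta}+\beta)/\sqrt{\lambda_0},
\]
which tends to zero as $w\to\infty$.

Decompose $f$ orthogonally as $\sum_Uf_U$ over $U\subseteq\{1,\dots,w\}$, where $f_U$ is annihilated by $P_{K,i}$ for $i\in U$ and fixed by it for $i\notin U$. Then $Df_U=\frac12|U|f_U$. By invariance under even permutations, $\norm{f_U}$ depends only on $|U|$. Among the sets of size $u$, a fraction of at most $2^{-u}$ is disjoint from $I$. Hence
\[
\norm{P_{K,I}f}^2=\sum_{U\cap I=\emptyset}\norm{f_U}^2\le\sum_U2^{-|U|}\norm{f_U}^2\le\norm{f'}^2+2^{-2\delta w},
\]
which also tends to zero.
\end{proof}

\begin{lemma}\label{lem:angle}
Let $0<\gamma<1$, and let $w$ be sufficiently large. For all $K,L\le G$ and $f\in\Hil_1$,
\[
(1-\gamma)\norm{f-\Pi_{\gen{K,L}}f}^2\le\norm{f-\Pi_Kf}^2+\norm{f-\Pi_Lf}^2 .
\]
\end{lemma}

\begin{proof}
Restrict $\Pi_K$ and $\Pi_L$ to the orthogonal complement of $\Hil_{\gen{K,L}}$ in $\Hil_1$, and let $\alpha=\norm{\Pi_L\Pi_K}$ there. The two ranges now meet trivially, so $\alpha<1$. Any two orthogonal projections satisfy $\norm{\Pi_K+\Pi_L}\le1+\alpha$. It therefore suffices to prove $\alpha\le\gamma$, and we may assume $\alpha>0$.

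Choose a unit vector $u\in\Hil_K$ with $\Pi_K\Pi_Lu=\alpha^2u$, and put $v=\Pi_Lu$. Then $\norm{u-v}=\sqrt{1-\alpha^2}$ and $\norm{v-\Pi_Kv}=\alpha\sqrt{1-\alpha^2}$. Split the coordinates into halves $I$ and $J$. As $P_{K,I}$ fixes $u$ and commutes with $P_{L,J}$, it fixes $P_{L,J}u$. Two applications of Lemma~\ref{lem:half} give
\[
(1-\eta)\norm{v-\Pi_Kv}\le\norm{v-P_{K,I}v}\le\norm{v-P_{L,J}u}\le\eta\norm{u-v}.
\]
Thus $\alpha\le\eta/(1-\eta)$, which is at most $\gamma$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $\gamma$ with $(1-\gamma)^{-1}=2^{2\eps}$, and fix $w$ large enough for Lemmas~\ref{lem:gap} and~\ref{lem:angle}. Halve $\Sigma$ repeatedly, to depth $\lceil\log m\rceil$, and apply Lemma~\ref{lem:angle} at every split. Then apply Lemma~\ref{lem:gap} to the singletons. For $f\in\Hil_1$ this yields
\[
\norm{f-\Pi_Gf}^2\le(2m)^{2\eps}\sum_{s\in\Sigma}\norm{f-\Pi_{\gen s}f}^2\le\frac{(2m)^{2\eps}}{4\lambda_0}\sum_{s\in\Sigma}\norm{f-s_1f}^2 .
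\]
For arbitrary $f\in\Hil$, apply this to $\Pi f$. Since $\norm{\Pi f-s_1\Pi f}\le\norm{f-s_1f}+2\norm{f-\Pi f}$, Theorem~\ref{thm:KKN} gives
\begin{equation}\label{eq:poincare}
\norm{f-\Pi_Gf}^2\le\bigO(m^{1+2\eps})\Bigl(\sum_\rho\norm{f-\rho f}^2+\frac1m\sum_{s\in\Sigma}\norm{f-s_1f}^2\Bigr).
\end{equation}

Consider the walk on $G^w$ that applies either a uniformly random Nielsen move or a uniformly random move $x_1\gets x_1s^{\pm1}$ with $s\in\Sigma$, each with probability $1/2$. Its transition operator $A$ is self-adjoint. By~\eqref{eq:poincare}, its spectrum on the complement of the constants lies in $[-1,1-\theta]$ for some $\theta\in\Omega(m^{-1-2\eps})$ with $\theta\le1$.

We finish with the Chebyshev argument of~\cite{CFM}. A rescaled Chebyshev polynomial $p$ of degree $k$ has $p(1)=1$ and $|p|\le2e^{-\Omega(k\sqrt\theta)}$ on $[-1,1-\theta]$. For some $k\in\bigO(\theta^{-1/2}\log|G|)$ we therefore have $\norm{p(A)-\Pi_G}<|G|^{-w}$. All entries of $\Pi_G$ equal $|G|^{-w}$, so no entry of $p(A)$ vanishes. Hence every tuple is reached from $(1,\dots,1)$ by at most $k$ moves. Each move takes $\bigO(1)$ instructions and one auxiliary register.
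\end{proof}

\section{Groups without Large Alternating Sections}\label{sec:restricted}

We now turn to the classes $\Gamma_d$, each of which contains all solvable groups.

\begin{theorem}\label{thm:restricted}
For all $d\ge5$ and $\eps>0$ there is some $w<\infty$ with $C^w_{\Gamma_d}(N)\in\bigO(\log^{1+\eps}N)$.
\end{theorem}

Fix a nontrivial group $G\in\Gamma_d$ and a generating set $\Sigma$. Put $n=\log|G|$ and $\Lambda=\log^{10}(n+2)$. For a section $V$ of $G$, write $h(V)=\log|V|$. In the rest of this section, $N$ denotes a subgroup, and \emph{normal} always means normal in $G$. A \emph{routine} is a group straight-line program over $\Sigma$ that receives one further element $x$ in a register and whose width is bounded in terms of $d$. Implied constants may depend on $d$.

\subsection{Coset Representatives}

Normal closures can be generated by conjugating with one generator at a time; see~\cite[Section~8]{STW} or the generalized Milnor lemma in~\cite{EMST}. We need the additional observation that the resulting conjugates can be listed without being stored.

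\begin{lemma}\label{lem:tour}
Let $N=\ncl x$, and let $Q<N$ be normal. There are conjugates $y_1=x,y_2,\dots,y_r$ of $x$ such that the groups $Y_i=\gen{y_1,\dots,y_i}Q$ satisfy $Q=Y_0<\dots<Y_r=N$, and a routine of length $\bigO(h(N/Q))$ that produces all $y_i$ in some order.

If $N/Q$ is Abelian, then every coset of $Q$ in $N$ has a representative computed by a routine of length $\bigO(h(N/Q))$.
\end{lemma}

\begin{proof}
If $i\ge1$ and $Y_i\ne N$, then $Y_i$ is not normal. So we can choose $y_{i+1}=y_l^s\notin Y_i$ with $l\le i$ and $s\in\Sigma$. This stops at some $r\le h(N/Q)$. Declaring $y_l$ the parent of $y_{i+1}$ defines a tree. Traverse it depth first, conjugating one register by $s$ on the way down and by $s^{-1}$ on the way up.

If $N/Q$ is Abelian, let $e_i=|Y_i:Y_{i-1}|\ge2$. Every coset is represented by some $\prod_iy_i^{a_i}$ with $0\le a_i<e_i$, with the factors in any order. We accumulate this product during the traversal. Fast exponentiation costs $\bigO(\sum_i\log e_i)=\bigO(h(N/Q))$ in total.
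\end{proof}

For non-Abelian chief factors we use Theorem~\ref{thm:general}. This is efficient because few generators are relevant.

\begin{lemma}\label{lem:few}
Let $V=N/R$ be a non-Abelian chief factor of $G$, and let $x\in N\setminus R$. There is a set $Z\subseteq\Sigma$ of size $\bigO(\Lambda)$ such that the $\gen Z$-conjugates of $xR$ generate $V$.
\end{lemma}

\begin{proof}
We use Schreier's lemma in the following form. If a subset $Z_0$ of a generating set already generates a transitive subgroup, then a point stabilizer is generated by elements each of which lies in $\gen{Z_0,s}$ for a single generator $s$.

First, suppose that a group in $\Gamma_d$ acts transitively on $k$ points. We claim that any generating set has a subset of size at most $c\log k$ that generates a transitive subgroup. For $k>1$, take a system of $b\ge2$ blocks that are permuted primitively. By (F1), at most $c\log b$ generators suffice for transitivity on the blocks. By induction, at most $c\log(k/b)$ Schreier generators of a block stabilizer suffice for transitivity on that block, and each requires one more generator. This proves the claim.

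Write $V=T_1\times\dots\times T_k$ with simple factors $T_i$, which $G$ permutes transitively. Choose $Z$ of size at most $c\log k$ such that $\gen Z$ is transitive on the factors. The stabilizer of $T_1$ in $G$ induces an almost simple group $A\in\Gamma_d$ on $T_1$. By (F3) and Schreier's lemma, after adding $\bigO(\Lambda)$ generators to $Z$, the stabilizer of $T_1$ in $\gen Z$ also induces $A$.

Let $Y\le V$ be generated by the $\gen Z$-conjugates of $xR$. Its projection to $T_1$ is nontrivial and $A$-invariant, so it equals $T_1$. By transitivity, $Y$ is subdirect. By Scott's lemma~\cite{Sco}, a subdirect product of non-Abelian simple groups is a direct product of full diagonal subgroups, one for each part of a partition of the factors. This partition is $\gen Z$-invariant, so its parts have equal size. If $Y\ne V$, then some $s\in\Sigma$ does not normalize $Y$. Adding $s$ to $Z$ enlarges $Y$ and properly refines the partition, so the number of parts at least doubles. After at most $\log k$ additions we have $Y=V$. Since $k\le n$, the bound follows.
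\end{proof}

\begin{lemma}\label{lem:nonabelian}
In the situation of Lemma~\ref{lem:few}, every coset of $R$ in $N$ has a representative computed by a routine of length $\bigO(\Lambda\,h(V))$.
\end{lemma}

\begin{proof}
Let $\bar G=G/C_G(V)$. Since $N\cap C_G(V)=R$, we may identify $V$ with the image of $N$ in $\bar G$. Let $H\le\bar G\times\bar G$ be generated by $(\bar x,1)$ and the pairs $(\bar z,\bar z)$ with $z\in Z$. By Lemma~\ref{lem:few}, $H$ contains $(v,1)$ for all $v\in V$. By (F2), $\log|H|\le2c\,h(V)$. Theorem~\ref{thm:general} with $\eps=1/2$ gives a program of bounded width and length $\bigO(\Lambda\,h(V))$ for $(v,1)$.

Run this program in $G\times G$ on $(x,1)$ and the pairs $(z,z)$, using two registers for each of its registers. The two components $g,g'$ of the result agree modulo $N$, since this is true of the inputs. Hence $gg'^{-1}$ lies in $N$, and it represents $v$.
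\end{proof}

\subsection{Normal Series}

The next proposition is the recursive step. It deals with a top factor of a normal closure and produces normal generators for the remaining part.

\begin{proposition}\label{pro:step}
Let $M$ be normal, $x\notin M$, and $N=\ncl xM$. There are a normal subgroup $R$ and elements $x_1,\dots,x_r$ such that the groups $M_i=\ncl{x_1,\dots,x_i}M$ satisfy
\[
M=M_0<M_1<\dots<M_r=R<N,
\]
and the following hold. Write $h=h(N/R)$ and $h_i=h(M_i/M_{i-1})$, and let $a_i$ be the logarithm of the order of the Abelianization of $M_i/M_{i-1}$.
\begin{enumerate}
\item Unless $N/M$ is perfect, $N/R$ is its Abelianization.
\item Each $v\in N/R$ has a representative $\sigma(v)$ computed by a routine of length $\bigO(\Lambda h)$.
\item A single routine of length $\bigO\bigl(\Lambda h+\Lambda\sum_i\min(h,h_i)+\sum_ia_i\bigr)$ produces all $x_i$ in some order.
\end{enumerate}
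\end{proposition}

\begin{proof}
Routines lift from $G/M$ to $G$, so we may assume that $M=1$. If $N$ is not perfect, let $R=N'$. Otherwise, choose $R$ such that $N/R$ is a chief factor of $G$ of the least possible order; it is non-Abelian. Then (1) holds, and (2) follows from Lemma~\ref{lem:tour} or Lemma~\ref{lem:nonabelian}, respectively.

We will use the following in both cases:
\begin{equation}\label{eq:escape}
\text{if $X<R$ is normal, a routine of length $\bigO(\Lambda h)$ computes an element of $R\setminus X$.}
\end{equation}
To see this, consider the elements
\[
\sigma(u)\sigma(v)\sigma(uv)^{-1},\qquad\sigma(v)^s\sigma(v^s)^{-1},\qquad x\,\sigma(xR)^{-1}\qquad(u,v\in N/R,\ s\in\Sigma).
\]
They lie in $R$, and each can be computed within the stated length. If all of them were in $X$, then the image of $\sigma$ in $N/X$ would be a subgroup that is normalized by $\Sigma$ and contains $xX$. It would then be all of $N/X$, although its order is $|N/R|<|N/X|$.

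We choose the $x_i$ in two phases. The first phase, described below, provides a list of elements of $R$. We keep those that enlarge the normal closure of their predecessors. In the second phase, as long as $M_{i-1}<R$, we choose a normal subgroup $X$ maximal subject to $M_{i-1}\le X<R$, and we pick $x_i\in R\setminus X$. Then $V=R/X$ is a chief factor and a quotient of $M_i/M_{i-1}$, so $h(V)\le h_i$. It suffices to find such an $x_i$ at cost $\bigO(\Lambda\min(h,h(V)))$.

\smallskip
\emph{Case 1: $N$ is not perfect.}
Apply Lemma~\ref{lem:tour} with $Q=N''$. The first phase lists the commutators $[x,y_l]$. Its cost is $\bigO(h+h(R/R'))$, and $h(R/R')\le\sum_ia_i$ for the final series $(M_i)$. Let $K$ be the normal closure of these commutators. In $N/KN''$, the element $x$ commutes with a generating set. Thus $x$ and all its $G$-conjugates are central there, and $N/KN''$ is Abelian. This means that $R=KR'$, that is, $R/K$ is perfect.

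Consequently, each $V$ in the second phase is non-Abelian. The normal subgroup $C=C_N(V)$ contains $X$, and $N/C$ is non-Abelian. In particular, $x$ is not central in $N/C$. By (F2), $h(N/C)\le c\,h(V)$. Lemma~\ref{lem:tour} with $Q=C$ therefore yields, at cost $\bigO(h(V))$, a conjugate $y$ of $x$ with $[x,y]\in R\setminus X$. We use either this element or the one from~\eqref{eq:escape}, whichever is cheaper.

\smallskip
\emph{Case 2: $N$ is perfect.}
Let $W=[R,N]$. Then $N/W$ is a perfect central extension of $N/R$ with center $R/W$. It is therefore a central product of quasisimple groups, which $G$ permutes transitively, and $R/W$ is the product of their centers. By (F4), $R/W$ is the normal closure of two elements, each a product of at most $c$ commutators in $N/W$. Such a commutator depends only on the cosets of its arguments modulo $R$, so we may take values of $\sigma$ as arguments. The first phase lists the two resulting elements of $R$, at cost $\bigO(\Lambda h)$. Throughout the second phase we then have $M_{i-1}W=R$.

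In the second phase we use~\eqref{eq:escape}, so we must show that $h\le c\,h(V)$. Let $C=C_N(V)$. If $C\le R$, then $h\le h(N/C)\le c\,h(V)$ by (F2). Otherwise $CR=N$. If $V$ were Abelian, we would have $R\le C$, hence $C=N$ and $W\le X$, contradicting $M_{i-1}W=R$. So $V$ is non-Abelian and $C\cap R=X$. Then $N/C$ is a chief factor isomorphic to $V$, and the choice of $R$ gives $h\le h(V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restricted}]
We build a forest whose nodes are pairs $(x,M)$ as in Proposition~\ref{pro:step}. Choose $s_1,\dots,s_m\in\Sigma$ such that the groups $\ncl{s_1,\dots,s_i}$ increase strictly from $1$ to $G$. The roots are the pairs $(s_i,\ncl{s_1,\dots,s_{i-1}})$. The children of a node $u=(x_u,M_u)$ are the pairs $(x_i,M_{i-1})$ provided by the proposition. Write $N_u$, $R_u$, $h_u$, and $\sigma_u$ for the remaining data at $u$.

By induction from the leaves, the sections $N_z/R_z$, with $z$ ranging over the descendants of $u$ including $u$, are the factors of a series of normal subgroups from $M_u$ to $N_u$. Hence all nodes together give a normal series of $G$, and $\sum_uh_u=n$.

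We next add up the costs in Proposition~\ref{pro:step}. By item (1), each term $a_i$ is either zero or the number $h_z$ of the corresponding child $z$. So these terms sum to at most $n$. To bound the terms $\min(h,h_i)$, distinguish at each node one child with the largest $h_i$, and call the other children \emph{light}. The distinguished children contribute at most $\sum_uh_u=n$. A light child $u$ contributes at most $h(N_u/M_u)$, which is the sum of $h_z$ over its descendants. This quantity is at most half of the corresponding quantity for its parent, and it lies between $1$ and $n$. Hence every path from a root contains at most $\log n$ light nodes, and the light children contribute at most $n\log n$ in total.

Now choose any family $(v_u)$ with $v_u\in N_u/R_u$. We assemble a straight-line tree of bounded width, starting with a path that loads $s_1,\dots,s_m$. At the vertex producing $x_u$ we attach two paths, each of which first copies $x_u$ to the input register. One path is the routine producing the elements of the children of $u$. The other is the routine for $\sigma_u(v_u)$, padded to a length independent of $v_u$; its last vertex has this value and is marked. The tree has $\bigO(\Lambda n\log(n+2))$ vertices, and its shape does not depend on $(v_u)$.

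Apply Lemma~\ref{lem:tree} and then Lemma~\ref{lem:inverses}, with $j$ large in terms of $\eps$. We obtain an ordinary straight-line program of bounded width and length $\bigO(n^{1+\eps})$ for the product $\prod_u\sigma_u(v_u)$, taken in an order that does not depend on $(v_u)$.

It remains to show that every element of $G$ is such a product. There are exactly $|G|$ families, so it suffices to show that distinct families give distinct products. Let $N_u/R_u$ be the highest factor of the normal series at which two families differ. Modulo $R_u$, the representatives of all lower factors vanish, and those of all higher factors agree. If the two products were equal, cancellation in $G/R_u$ would show that the families also agree at $u$, a contradiction.
\end{proof}

\section{General Semigroups}

The passage from groups to semigroups is provided by Theorem~\ref{thm:STW}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
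Each of (3) and (4) implies (1), and (1) implies (2) by Theorem~\ref{thm:STW}. Assume (2), and let $\pv H=\pv V\cap\pv G$. By Theorem~\ref{thm:STW}, $C^{w+3}_{\pv V}(N)\in\bigO(C^w_{\pv H}(N)+\log N)$ for all $w\ge2$. Thus (3) follows from Corollary~\ref{cor:general}.

Suppose, in addition, that some finite group lies outside $\pv V$. It embeds in $\Alt(d)$ for some $d\ge5$. Since $\pv H$ is closed under taking sections, $\pv H\subseteq\Gamma_d$. Thus (4) follows from Theorem~\ref{thm:restricted}.
\end{proof}

\section{Conclusion}

Consider a pseudovariety that affords efficient compression and omits some finite group. We have shown that restricting to boundedly many registers changes the exponent of the optimal length by an arbitrarily small amount. Two gaps separate this from a full answer to the question in~\cite{STW}.

\begin{question}
Does $\pv G$ admit straight-line programs of bounded width and length $\bigO(\log^{1+\eps}N)$ for every $\eps>0$?
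\end{question}

The argument of Section~\ref{sec:restricted} needs the bound on alternating sections. For instance, Lemma~\ref{lem:few} fails for symmetric groups generated by adjacent transpositions. Alternating groups, and classical groups of large dimension, are the natural cases to study first.

\begin{question}
Can the $\eps$ in Theorem~\ref{thm:restricted} be removed, at least for solvable groups?
\end{question}

Both simulations in Section~\ref{sec:registers} lose a small power of the length, so a proof along our lines would have to replace both of them.

\end{document}
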